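\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\hdim}{\dim_H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\lm}{\mathcal L}
\newcommand{\hm}{\mathcal H}
\newcommand{\hc}{\mathcal H_\infty}
\newcommand{\cg}{\mathcal G}
\newcommand{\cw}{\mathcal W}
\newcommand{\ce}{\mathcal E}
\newcommand{\cn}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[A dichotomy law for almost every real matrix]{A dichotomy law for the Hausdorff measure of shrinking target sets of almost every real expanding matrix}
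\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11J83, 11K60, 28A78}
\keywords{shrinking targets, Hausdorff measure, dichotomy law, matrix transformations, restricted projections.}

\begin{abstract}
We study shrinking target and recurrence sets of the map $x\mapsto Ax \pmod 1$, where $A$ is a real expanding matrix. Products of $\beta$-transformations form the diagonal case. We prove that for Lebesgue almost every $A$, in every dimension, the Hausdorff measure of these sets is zero or infinite according as an explicit series converges or diverges. This also gives their Hausdorff dimension, which in general differs from the value for diagonal matrices. The main step is a Liouville-type inequality for the digit expansions in almost every matrix base. It is deduced from a projection theorem for real and complex polynomials, of which we give a short self-contained proof.
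\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Metric Diophantine approximation asks how many real numbers can be approached by rationals at a prescribed speed. The sharpest answers are given in terms of Hausdorff measures. By a \emph{dimension function} we mean a continuous nondecreasing function $f$ on $[0,\infty)$ that vanishes exactly at $0$. The associated Hausdorff measure is $\hm^f$, or $\hm^s$ if $f(r)=r^s$. We write $f\preceq s$ if $f(r)/r^s$ is nonincreasing. The model for the subject is the following statement (see \cite{BDV06}).

\begin{thm}[Khintchine--Jarn\'ik Theorem]\label{t:KJ}
Let $\psi:\N\to\R^+$ be nonincreasing and let $f\preceq1$. The set of $x\in[0,1]$ such that $|x-p/q|<\psi(q)$ has infinitely many solutions $(p,q)\in\Z\times\N$ is of $\hm^f$-measure $0$ or $\hm^f([0,1])$, according as $\sum_q qf(\psi(q))$ converges or diverges.
\end{thm}

Hill and Velani \cite{HV95} carried this question over to dynamics. Their \emph{shrinking target problem} concerns the points whose orbits enter a sequence of shrinking balls infinitely often. In \cite{HV99} they considered integer matrices acting on tori. Li, Liao, Velani and Zorin \cite{LLVZ23} then posed the problem for real matrices, that is, for the maps
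\[T=T_A:[0,1)^d\to[0,1)^d,\qquad Tx=Ax\pmod 1.\]
For $d=1$ and $A=\beta>1$ this is the $\beta$-transformation.

Their Lebesgue measure theorems apply to large classes of real matrices. The Hausdorff theory has been confined to special ones. The dimension is known for real diagonal matrices \cite{LLVZ23,YW23,LLVWZ24,He23} and for certain integer matrices \cite{HV99,HPWZ24}; see the recent survey \cite{HHL26}. He \cite{He24} obtained analogues of Theorem~\ref{t:KJ} for every $\beta$-transformation and, with rectangular targets, for diagonal matrices with integer entries. When $d\ge2$, all these matrices lie in a Lebesgue null set. In this paper we prove a dichotomy law, and hence a dimension formula, for almost every real expanding matrix.

We need some notation. The symbols $\ll$ and $\asymp$ denote inequality and equality up to positive constant factors. The space $\R^d$ carries the maximum norm $|\cdot|$, the corresponding operator norm $\|\cdot\|$ and the Lebesgue measure $\lm^d$. A real $d\times d$ matrix $A$ is \emph{expanding} if the moduli $\beta_i=|\lambda_i|$ of its eigenvalues exceed $1$. We arrange that $1<\beta_1\le\cdots\le\beta_d$ and put $\Delta=|\det A|=\beta_1\cdots\beta_d$. For $\psi:\N\to(0,1]$ and a Lipschitz map $h:[0,1]^d\to[0,1]^d$, let
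\[W_A(\psi,h):=\big\{x\in[0,1)^d:|T^nx-h(x)|<\psi(n)\text{ for infinitely many }n\big\}.\]
A constant $h$ gives a shrinking target set, and $h(x)=x$ gives a recurrence set.

The \emph{digits} of $x$ are the vectors $\lfloor AT^{k-1}x\rfloor\in\Z^d$, $k\ge1$. The points sharing their first $n$ digits with $x$ form a convex set, called a \emph{cylinder} of level $n$. Let $D_n(x)$ be the interior of its image under $T^n$. We call a nonempty open polytope $D$ \emph{recurrent} if
\[\limsup_{n\to\infty}\lm^d\{x:D_n(x)=D\}>0,\]
and we let $\Omega_A$ be the union of the closures of the recurrent polytopes. By Lemma~\ref{l:recurrent} below, the interior of $\Omega_A$ carries every absolutely continuous invariant probability measure, and $\Omega_A=[0,1]^d$ if $\|A^{-1}\|<1/2$.

\begin{thm}\label{t:main}
Let $d\ge1$. Lebesgue almost every real expanding $d\times d$ matrix $A$ has the following property. Let $f\preceq d$ be a dimension function with $f(r)\gg r^s$ on $(0,1]$ for some $s\in(0,d)$. Let $\psi$ and $h$ be as above, and assume one of the following:
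\begin{enumerate}[\upshape(a)]
\item $h$ is constant, with value in $\Omega_A$;
\item $h(x)=x$ and $\psi$ is nonincreasing;
\item $\|A^{-1}\|<1/2$.
\end{enumerate}
Then
\[\hm^f\big(W_A(\psi,h)\big)=\begin{cases}
0&\text{if $\sum_{n=1}^\infty\Delta^ns_n(\psi,f)<\infty$},\\
\hm^f([0,1]^d)=\infty&\text{if $\sum_{n=1}^\infty\Delta^ns_n(\psi,f)=\infty$},
\end{cases}\]
where
\[s_n(\psi,f)=\min_{r>0}\bigg\{f(r)\prod_{i=1}^d\max\bigg(1,\frac{\beta_i^{-n}\psi(n)}{r}\bigg)\bigg\}.\]
\end{thm}

\begin{rem}
The exceptional set of matrices does not depend on $f$, $\psi$ or $h$. The eigenvalues may be complex and, in cases (a) and (b), arbitrarily close to the unit circle. In cases (a) and (c), $\psi$ need not be monotonic.

Some restriction on the target is unavoidable. If $A$ is close to $1.01$ times the plane rotation by $\pi/4$, then the image of $T$ misses an open set, and small targets placed there are never hit. The condition $f(r)\gg r^s$ comes from the method. It excludes only functions that come within a factor $r^{-o(1)}$ of $r^d$ along a sequence of scales.
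\end{rem}

\begin{thm}\label{t:dimension}
Let $A$, $\psi$ and $h$ be as in Theorem \ref{t:main}, and let $\tau=\liminf_{n\to\infty}-\frac1n\log\psi(n)$. Then
\[\hdim W_A(\psi,h)=s_A(\tau):=\min_{1\le k\le d}\frac{k\log\beta_k+\sum_{i>k}\log\beta_i}{\tau+\log\beta_k}.\]
If $\psi(n)=e^{-\tau n}$ with $0<\tau<\infty$, then $\hm^{s_A(\tau)}(W_A(\psi,h))=\infty$.
\end{thm}

\begin{rem}
The expression $s_A(\tau)$ goes back to Hill and Velani \cite{HV99}. It is an upper bound for integer matrices \cite{HPWZ24}, but it is not always attained, so ``almost every'' cannot be replaced by ``every''. For example, let $\psi(n)=3^{-n}$ and let $h$ be constant. For $A=\mathrm{diag}(3,81)$ the dimension is $3/2$, by \cite[Theorem 1.2]{He24}. For almost every matrix near this one, Theorem~\ref{t:dimension} gives a value close to $8/5$. In the diagonal case the preimages of the target line up in columns, and one ball can cover many of them. This produces the extra factor in the series of \cite{He24}. Our results show that such alignment is exceptional.
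\end{rem}

The absence of alignment has an arithmetic formulation. Let $\Sigma_A^n$ be the set of words $w=(w_1,\dots,w_n)$ that occur as the first $n$ digits of some point. For any word $w$ of length $n$, put
\[\pi(w)=A^{-1}w_1+\cdots+A^{-n}w_n.\]
A \emph{frame} is a basis $\theta_1,\dots,\theta_d$ of $\C^d$, written as row vectors, that consists of real vectors and of pairs of complex conjugate vectors.

\begin{defn}\label{d:separated}
Let $A$ be an expanding matrix with distinct eigenvalues, and let $\theta_1,\dots,\theta_d$ be a frame with $\theta_iA=\lambda_i\theta_i$. We call $A$ \emph{separated} if for every $\ve>0$ there are sets $\cg_n\subset\Sigma_A^n$ such that $\#(\Sigma_A^n\setminus\cg_n)=o(\Delta^n)$ and
\begin{equation}\label{eq:liouville}
\prod_{i=1}^d\big|\theta_i\big(\pi(w)-\pi(w')\big)\big|\ge e^{-\ve n}\Delta^{-n}\qquad\text{for all distinct }w,w'\in\cg_n.
\end{equation}
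\end{defn}

This property does not depend on the normalisation of the $\theta_i$. We shall prove Theorem~\ref{t:main} for every separated matrix, and combine this with the following result.

\begin{thm}\label{t:separation}
Fix a frame such that $\theta_ie\ne0$ for all $i$ and all $e\in\Z^d\setminus\{0\}$. For almost every choice of eigenvalues of modulus greater than $1$ (real for real $\theta_i$, conjugate for conjugate pairs), the matrix defined by $\theta_iA=\lambda_i\theta_i$ is separated. Consequently, almost every real expanding matrix is separated.
\end{thm}

\begin{rem}
For an integer matrix with irreducible characteristic polynomial, \eqref{eq:liouville} reflects the fact that a nonzero algebraic integer has norm of modulus at least $1$. For a general real matrix there is no such fact, and one has to vary the parameters. The factors in \eqref{eq:liouville} are polynomials in $\lambda_i^{-1}$ with bounded coefficients. They can have multiple zeros, so the transversality method \cite{Sol95} does not apply.

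We use instead a projection theorem for polynomials, Proposition~\ref{p:projection}. Over $\R$ it is a discretised form of the restricted projection theorems of Gan, Guo and Wang \cite{GGW24} and Zahl \cite{Zahl23}, which followed \cite{KOV17,PYZ22}. Those theorems rest on decoupling or on incidence geometry. Complex eigenvalues require a version over $\C$, and we give a different proof that works over both fields. It uses only Kaufman's linear projection argument \cite{Kau68} and the submodularity of information. Submodular inequalities for boxes also appear, in another way, in the projection theorems of B\'enard and He \cite{BH24}.
\end{rem}

The paper is organised as follows. Section \ref{s:preliminaries} collects the facts we need about Hausdorff content and about the cylinders of $T$. Sections \ref{s:convergence} and \ref{s:divergence} prove the convergence and divergence parts of Theorem \ref{t:main} for separated matrices. Theorem \ref{t:dimension} is deduced in Section \ref{s:dimension}. The projection theorem is proved in Section \ref{s:projection}, and it is applied in Section \ref{s:separation} to prove Theorem \ref{t:separation}.

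\section{Preliminaries}\label{s:preliminaries}
\subsection{Hausdorff measure and content}
The \emph{Hausdorff $f$-content} $\hc^f(E)$ is the infimum of $\sum_if(|B_i|)$ over all countable covers of $E$ by balls, where $|B|$ denotes the diameter. Restricting to $|B_i|\le\eta$ and letting $\eta\to0$ defines $\hm^f(E)$. We use two known results.

\begin{thm}[{\cite[Theorems 2.4, 2.5 and Corollary 2.6]{He25}}]\label{t:He}
Let $f\preceq d$, let $B_0\subset\R^d$ be a ball, and let $U_1\supset U_2\supset\cdots$ be open sets. Suppose that there is $c>0$ such that $\hc^f(U_N\cap B)\ge c\lm^d(B)$ for every $N$ and every ball $B\subset B_0$. Then $\hm^f(B_0\cap\bigcap_NU_N)=\hm^f(B_0)$.
\end{thm}

The cited results, also recalled in \cite[\S2.1]{He24}, are stated for the unit cube. A similarity gives the general case.

\begin{prop}[Mass distribution principle {\cite[Lemma 1.2.8]{BP17}}]\label{p:MDP}
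If a Borel measure $\mu$ satisfies $\mu(B)\le Cf(|B|)$ for all balls $B$, then $\hc^f(E)\ge\mu(E)/C$ for every Borel set $E$.
\end{prop}

\subsection{Matrix transformations}
In this subsection $A$ is any expanding matrix. For a word $w$ of length $n$, let $S_wx=A^n(x-\pi(w))$, and let $w|k$ be the prefix of length $k$. The cylinder of $w$ is
\[I(w)=\{x:S_{w|k}x\in[0,1)^d\text{ for }0\le k\le n\}.\]
It has diameter at most $\|A^{-n}\|$, and $T^n=S_w$ on it. Our first lemma extends R\'enyi's bound \cite{Ren57} on the number of cylinders. Multiplicity arguments of this kind go back to Buzzi \cite{Buz97} and Tsujii \cite{Tsu01}.

\begin{lem}\label{l:renyi}
We have $\#\Sigma_A^n\ll\Delta^n$.
\end{lem}
\begin{proof}
For $0\le k\le d$, let $M_k(n)$ be the largest number of words $w\in\Sigma_A^n$ for which $\overline{I(w)}$ meets a single affine $k$-plane. Thus $M_d(n)=\#\Sigma_A^n$. Put $b_0=1$ and $b_k=\beta_d\cdots\beta_{d-k+1}$, so that $\|\wedge^kA^n\|\ll n^{O(1)}b_k^n$.

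For $y$ close enough to a given point $x$, membership of $y$ in each cylinder of level $n$ is decided by the signs of the coordinates of $A^j(y-x)$, $0\le j\le n$. These $d(n+1)$ linear forms have $\ll n^d$ sign patterns. Since the cylinders are disjoint, $M_0(n)\ll n^d$.

Suppose that $M_{k-1}(n)\ll n^{O(1)}b_{k-1}^n$, and fix $N$ with $M_{k-1}(N)\le b_k^N/2$. By compactness there is $\rho>0$ such that the $\rho$-neighbourhood of any $(k-1)$-plane meets at most $M_{k-1}(N)$ closed cylinders of level $N$.

Let $V$ be a $k$-plane, $w\in\Sigma_A^n$ and $v\in\Sigma_A^N$. If $\overline{I(wv)}$ meets $V$, then $\overline{I(v)}$ meets the convex set $S_w(\overline{I(w)}\cap V)$. If this set lies within $\rho$ of a $(k-1)$-plane, there are at most $M_{k-1}(N)$ choices for $v$. Otherwise it contains a $k$-simplex of volume $\gg\rho^k$, and so $\overline{I(w)}\cap V$ has $k$-volume $\gg\|\wedge^kA^n\|^{-1}$. The second alternative therefore occurs for $\ll M_0(n)\|\wedge^kA^n\|$ words $w$. Hence
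\[M_k(n+N)\le\tfrac12b_k^NM_k(n)+O\big(M_0(n)\|\wedge^kA^n\|\big),\]
which gives $M_k(n)\ll n^{O(1)}b_k^n$. For $k=d$ the closed cylinders have disjoint interiors, so the error term is $O(\Delta^n)$. The recursion then gives $M_d(n)\ll\Delta^n$.
\end{proof}

Next we use a Markov diagram in the spirit of Hofbauer \cite{Hof79}. For an open polytope $D\subset(0,1)^d$ and a word $w$, put
\[D\cdot w=S_w\big(D\cap\inte I(w)\big).\]
The nonempty sets $(0,1)^d\cdot w$ form a countable set of \emph{states}. Let $x$ be uniformly distributed in a state $D'$, and let $X_n=D'\cdot w$, where $w$ is the word of the first $n$ digits of $x$. Given $w$, the point $T^nx$ is uniformly distributed in $X_n$. Hence $(X_n)$ is a Markov chain whose transition probabilities do not depend on $D'$.

For $D'=(0,1)^d$ we have $X_n=D_n(x)$. By the convergence theorem for countable chains \cite[Chapter XV]{Fel68}, the recurrent polytopes are exactly the positive recurrent states.

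\begin{lem}\label{l:recurrent}
\begin{enumerate}[\upshape(1)]
\item Recurrent polytopes exist. Their union has full measure for every absolutely continuous $T$-invariant probability measure.
\item If $\|A^{-1}\|<1/2$, then $(0,1)^d$ is recurrent.
\item Let $D$ be recurrent, of period $q_0$, and let $0\le j<q_0$. There are a state $D'$, equal to $D$ if $j=0$, and a constant $\gamma>0$ such that for every ball $B\subset D'$,
\[\#\{w\in\Sigma_A^n:D'\cdot w=D,\ S_w^{-1}D\subset B\}\ge\gamma\lm^d(B)\Delta^n\]
for all sufficiently large $n\equiv j\pmod{q_0}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Start the chain at $(0,1)^d$ and let $n\ge m$. Suppose that $T^{n-m}x$ is at distance more than $\|A^{-m}\|$ from the complement of $X_{n-m}$. Then its cylinder $I(v)$ of level $m$ lies in $X_{n-m}$, and so $X_n=(0,1)^d\cdot v$. For fixed $m$ there are finitely many such states.

In a convex subset of the unit cube, the points within $\rho$ of the boundary have volume $\ll\rho$. By Lemma \ref{l:renyi}, our supposition fails with probability
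\[\ll\#\Sigma_A^{n-m}\,\Delta^{m-n}\|A^{-m}\|\ll\|A^{-m}\|.\]
Letting first $n$ and then $m$ tend to infinity, we see that $X_n$ is a recurrent polytope with probability tending to $1$. If $U$ is the union of the recurrent polytopes, then $\lm^d(T^{-n}U)\to1$. So $\nu(U)=\nu(T^{-n}U)\to1$ for every absolutely continuous invariant probability measure $\nu$.

(2) If a state $D$ contains an open cube of side $\ell$, then $AD$ contains one of side $\ell/\|A^{-1}\|$. Hence, for some digit $e$, the state $D\cdot e$ contains an open cube of side $\min\{1,\ell/(2\|A^{-1}\|)\}$. Repeating this step, we reach $(0,1)^d$ from any state, and in particular from a positive recurrent one.

(3) Choose $D'$ in the communicating class of $D$ so that $D$ is reached from $D'$ at times congruent to $j$ modulo $q_0$, and start the chain at $D'$. Conditionally on any initial word of positive probability, the probability that $X_n=D$ converges along $n\equiv j\pmod{q_0}$. The limit is a positive number $3\gamma$ that depends only on $D$.

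Fix $m$ so large that the cylinders of level $m$ contained in $B$ fill half of its volume. For large $n\equiv j$, the points of these cylinders with $X_n=D$ have measure at least $\gamma\lm^d(B)$. Up to a null set, they form a union of sets $S_w^{-1}D\subset B$ with $D'\cdot w=D$. Each of these has volume at most $\Delta^{-n}$.
\end{proof}

Finally, suppose that $A$ has a frame of eigenvectors $\theta_i$. A \emph{box with sides} $r_1,\dots,r_d$ is a set
\[\{y\in\R^d:|\theta_i(y-x)|\le r_i\text{ for }1\le i\le d\},\]
where conjugate vectors are given equal sides. It has volume $\asymp r_1\cdots r_d$, and it can be covered by $\ll\prod_i\max(1,r_i/r)$ balls of diameter $r$. We abbreviate
\[\rho_{n,i}=\beta_i^{-n}\psi(n),\qquad \phi_n(r)=f(r)\prod_{i=1}^d\max\Big(1,\frac{\rho_{n,i}}r\Big),\qquad s_n=s_n(\psi,f)=\min_{r>0}\phi_n(r).\]
Since $f$ is nondecreasing and $f\preceq d$, the minimum is attained in $[\rho_{n,d},\rho_{n,1}]$.

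\section{Proof of Theorem \ref{t:main}: Convergence part}\label{s:convergence}
Here we only need $A$ to be expanding and diagonalisable over $\C$. Let $L$ be the Lipschitz constant of $h$, and let $n$ be so large that $L\|A^{-n}\|\le1/2$. For $w\in\Sigma_A^n$, any two points $x,y$ of the set
\[\{x\in I(w):|T^nx-h(x)|<\psi(n)\}\]
satisfy
\[|A^n(x-y)|\le2\psi(n)+L|x-y|\le2\psi(n)+\tfrac12|A^n(x-y)|.\]
So this set lies in a box with sides $\ll\rho_{n,i}$. Cover the box by balls whose diameter $r\le\beta_1^{-n}$ minimises $\phi_n$. The $f$-cost of this cover is $\ll s_n$. By Lemma \ref{l:renyi},
\[\hm^f\big(W_A(\psi,h)\big)\ll\lim_{N\to\infty}\sum_{n\ge N}\Delta^ns_n=0\]
whenever the series converges.

\section{Proof of Theorem \ref{t:main}: Divergence part}\label{s:divergence}
In this section $A$ is separated, $c_n:=\Delta^ns_n$, and $\sum_nc_n=\infty$.

\subsection{A reduction argument}
We first choose a recurrent polytope $D$ and a residue class $\cn$ modulo its period, such that $\sum_{n\in\cn}c_n=\infty$.

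In case (a), take $D$ with the value of $h$ in $\overline D$. In case (c), take $D=(0,1)^d$. In these two cases any class along which the series diverges will do. In case (b), take any recurrent $D$ and the class of $0$. This is possible because $c_{n+1}\le\Delta c_n$ when $\psi$ is nonincreasing.

Let $D'$ and $\gamma$ be given by Lemma \ref{l:recurrent} (3). In all cases $h(\overline{D'})\subset\overline D$.

The number $s_n$ depends continuously and monotonically on $\psi(n)$, and tends to $0$ with it. We decrease $\psi(n)$ so that $c_n$ is replaced by $\min(c_n,1)$. This shrinks $W_A(\psi,h)$ and preserves divergence along $\cn$. So we may assume that $c_n\le1$; monotonicity of $\psi$ will not be used again. We shall freely discard finitely many elements of $\cn$. In particular, $L\|A^{-n}\|\le1/2$ for $n\in\cn$.

For $n\in\cn$, let $\Lambda_n=\{w\in\Sigma_A^n:D'\cdot w=D\}$. For $w\in\Lambda_n$, the map $h\circ S_w^{-1}$ is a contraction of $\overline D$ into itself. Let $y_w$ be its fixed point, and put
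\[x_w=S_w^{-1}y_w=\pi(w)+A^{-n}h(x_w),\qquad E(w)=S_w^{-1}\Big(y_w+\frac{\psi(n)}2(D-y_w)\Big).\]
By convexity, $E(w)$ is an open subset of $S_w^{-1}D\subset I(w)$. It has volume $\asymp\prod_i\rho_{n,i}$, and it lies in a box about $x_w$ with sides $\ll\rho_{n,i}$. For $x\in E(w)$,
\[|T^nx-h(x)|\le|S_wx-y_w|+L|x-x_w|\le\tfrac34\psi(n).\]
Writing $E_n=\bigcup_{w\in\Lambda_n}E(w)$, we get $\limsup_{n\in\cn}E_n\subset W_A(\psi,h)$. By Theorem~\ref{t:He}, it is enough to prove the following.

\begin{prop}\label{p:content}
For every ball $B\subset D'$ and every $N\ge1$,
\[\hc^f\Big(B\cap\bigcup_{n\in\cn,\,n\ge N}E_n\Big)\gg\lm^d(B),\]
where the implied constant does not depend on $B$ or $N$.
\end{prop}

\subsection{Geometric interpretation of the method}
The number $s_n$ is the cost of covering one piece $E(w)$. We give each piece the mass $s_n$ and show that covering several pieces together saves nothing.

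Within one level, \eqref{eq:liouville} says that a box contains hardly more pieces than its volume predicts, however eccentric it is. Across levels, the danger is a ball that covers pieces of many levels almost optimally. The scales at which this can happen are so small that the pieces, thickened to those scales, fill an exponentially small volume. We can therefore remove the offending pieces at little cost.

To make this precise, let $R_n$ be the largest $r\in(0,1]$ with $\phi_n(r)\le n^2s_n$, and put
\[V_n:=\prod_{i=1}^d\max\big(\beta_i^nR_n,\psi(n)\big)=\frac{\Delta^nR_n^d\phi_n(R_n)}{f(R_n)}.\]
Since $c_n\le1$, we have $V_n\ll n^2R_n^{d-s}$ and $R_n^s\ll f(R_n)\le n^2\Delta^{-n}$. So there is $\eta>0$ such that, after discarding finitely many $n$,
\begin{equation}\label{eq:Vn}
V_n\le e^{-2\eta n}\qquad(n\in\cn).
\end{equation}
Fix $M\ge1$ with $\beta_1^M\ge\Delta e^\eta$, and let $\cg_n$ be the sets of Definition \ref{d:separated} for
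\begin{equation}\label{eq:epsilon}
\ve=\min\{\eta/M,\ (d-s)\log\beta_1\}.
\end{equation}

\begin{lem}\label{l:count}
Let $n\in\cn$, $1\le m\le n$, $0<r\le1$ and $\psi(n)\le t\le1$. Put $r_i=\max(r,\beta_i^{-m}t)$, and let $K$ be a box with sides $\ll r_i$. The number of $w\in\Lambda_n\cap\cg_n$ with $E(w)\cap K\ne\emptyset$ is
\begin{enumerate}[\upshape(1)]
\item $\ll\Delta^n\prod_i\max(r_i,\beta_i^{-n})$;
\item $\ll1+e^{\ve n}\Delta^n\prod_ir_i$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The corresponding sets $S_w^{-1}D$ are disjoint and have volume $\asymp\Delta^{-n}$. They all lie in one box with sides $\ll\max(r_i,\beta_i^{-n})$.

(2) Note that $r_i\ge\rho_{n,i}$ and $r_i\ge\beta_i^{-n}\max_jr_j$. Any two of the words in question therefore satisfy $|\theta_i(x_w-x_{w'})|\ll r_i$, and hence
\[\big|\theta_i(\pi(w)-\pi(w'))\big|\ll r_i+\beta_i^{-n}|h(x_w)-h(x_{w'})|\ll r_i.\]
So the points $\pi(w)$ lie in a box with sides $\ll r_i$. Define $\alpha>0$ by $(3\alpha)^d\prod_ir_i=e^{-\ve n}\Delta^{-n}$, and cover that box by $\ll1+\alpha^{-d}$ boxes with sides $\alpha r_i$. By \eqref{eq:liouville}, each of them accounts for at most one word.
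\end{proof}

\begin{lem}\label{l:cross}
Let $m<n$ belong to $\cn$. The number of $w\in\Lambda_n\cap\cg_n$ such that $\dist(E(w),E_m)\le\min(R_m,R_n)$ is $\ll\Delta^m+e^{-\eta m}\Delta^n$.
\end{lem}
\begin{proof}
Take $r=\min(R_m,R_n)$ and $t=\max(\psi(m),\psi(n))$ in Lemma \ref{l:count}. The closed $r$-neighbourhood of $E_m$ is covered by $\#\Lambda_m\ll\Delta^m$ boxes with sides $\ll r_i$. Considering the cases $t=\psi(m)$ and $t=\psi(n)$ separately, we get from \eqref{eq:Vn}
\[\Delta^m\prod_ir_i=\prod_i\max(\beta_i^mr,t)\le\max(V_m,V_n)\le e^{-2\eta m}.\]

If $n\le Mm$, Lemma \ref{l:count} (2) gives the bound $\Delta^m+e^{\ve n-2\eta m}\Delta^n$, and $\ve n\le\eta m$ by \eqref{eq:epsilon}.

If $n>Mm$, we use Lemma \ref{l:count} (1). The product $\prod_i\max(r_i,\beta_i^{-n})$ either equals $\prod_ir_i$ or is at most $\beta_1^{-n}$. The resulting bound is $\Delta^n(e^{-2\eta m}+\Delta^m\beta_1^{-Mm})\ll e^{-\eta m}\Delta^n$.
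\end{proof}

\subsection{Completing the proof of the divergence part}
\begin{proof}[Proof of Proposition \ref{p:content}]
Let $q$ and $n_0\ge N$ be large integers. The series $\sum_{n\in\cn}c_n$ diverges along some residue class modulo $q$. So there is a finite set $J\subset\cn\cap[n_0,\infty)$, with gaps at least $q$, such that
\[1\le\sum_{n\in J}c_n\le2.\]
For $n\in J$, let $\Gamma_n$ consist of the words $w\in\Lambda_n\cap\cg_n$ such that $S_w^{-1}D\subset B$ and
\begin{equation}\label{eq:apart}
\dist(E(w),E_m)>\min(R_m,R_n)\qquad\text{for all $m\in J$ with $m<n$}.
\end{equation}
By Lemma \ref{l:cross}, condition \eqref{eq:apart} excludes $\ll(\Delta^{-q}+e^{-\eta n_0})\Delta^n$ words. Only $o(\Delta^n)$ words lie outside $\cg_n$. By Lemma \ref{l:recurrent} (3), we can thus choose $q$ and $n_0$, depending on $B$, so that $\#\Gamma_n\ge\frac\gamma2\lm^d(B)\Delta^n$ for all $n\in J$. Define
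\[\mu=\sum_{n\in J}\mu_n,\qquad\mu_n=s_n\sum_{w\in\Gamma_n}\frac{\lm^d|_{E(w)}}{\lm^d(E(w))}.\]
This measure is carried by $B\cap\bigcup_{n\in J}E_n$. Its total mass is at least $\frac\gamma2\lm^d(B)$, and is $\ll1$. By Proposition \ref{p:MDP}, it remains to show that $\mu(U)\ll f(r)$ for every ball $U$ of diameter $r\le1$. We apply Lemma \ref{l:count} with $m=n$ and $t=\psi(n)$.

\smallskip
\noindent\textbf{Case 1:} $r\ge\beta_1^{-n}$. By Lemma \ref{l:count} (1), $\mu_n(U)\ll s_n\Delta^nr^d\ll c_nf(r)$.

\smallskip
\noindent\textbf{Case 2:} $r<\beta_1^{-n}$. Each piece of level $n$ gives $U$ a mass
\[\ll s_n\prod_i\min\Big(1,\frac r{\rho_{n,i}}\Big)=\frac{s_nf(r)}{\phi_n(r)}.\]
By Lemma \ref{l:count} (2), the ball $U$ meets $\ll1+e^{\ve n}\Delta^n\prod_i\max(r,\rho_{n,i})$ pieces. Also $e^{\ve n}\le r^{s-d}$ by \eqref{eq:epsilon}. Therefore
\begin{equation}\label{eq:mun}
\mu_n(U)\ll\frac{s_nf(r)}{\phi_n(r)}+e^{\ve n}c_nr^d\ll\Big(\frac{s_n}{\phi_n(r)}+c_n\Big)f(r).
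\end{equation}

The final bound in \eqref{eq:mun} thus holds in both cases. The ratio $s_n/\phi_n(r)$ is always at most $1$, and it is at most $n^{-2}$ when $r>R_n$. By \eqref{eq:apart}, at most one $n\in J$ satisfies both $r\le R_n$ and $\mu_n(U)>0$. Hence
\[\mu(U)\ll\Big(1+\sum_{n\in J}n^{-2}+\sum_{n\in J}c_n\Big)f(r)\ll f(r),\]
with a constant independent of $B$ and $N$.
\end{proof}

This proves Theorem \ref{t:main} for every separated matrix.

\section{Proof of Theorem \ref{t:dimension}}\label{s:dimension}
Let $f(r)=r^s$ with $0<s<d$. Then $\log\phi_n$ is a piecewise linear function of $\log r$, so its minimum is attained at one of the points $\rho_{n,k}$. This gives
\[\Delta^ns_n=\psi(n)^s\min_{1\le k\le d}\Big(\beta_k^{k-s}\prod_{i>k}\beta_i\Big)^n.\]
If $s>s_A(\tau)$, these terms decay exponentially. If $s<s_A(\tau)$, they are unbounded. If $\psi(n)=e^{-\tau n}$ with $0<\tau<\infty$, then $s=s_A(\tau)$ lies in $(0,d)$, and for this $s$ all the terms equal $1$. In each case the assertion follows from Theorem \ref{t:main}.\qed

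\section{A projection theorem for polynomials}\label{s:projection}
Let $\K$ be $\R$ or $\C$, let $\kappa=\dim_\R\K$, and let $Q=[0,1)^\kappa\subset\K$. When $\K=\R$, a ``square'' means an interval. Let $\mathcal P_k$ be the space of polynomials over $\K$ of degree at most $k$, where $k\ge1$. The norm $\|P\|$ is the largest modulus of a coefficient of $P$.

\begin{prop}\label{p:projection}
For all $k$ and $\ve>0$ there are $c,\delta_0>0$ with the following property. Let $0<\delta<\delta_0$, and let $\mu$ be a finitely supported probability measure on the unit ball of $\mathcal P_k$. Choose $P$ according to $\mu$ and, independently, $u$ uniformly in $Q$. Then, with probability at least $1-\delta^c$,
\begin{equation}\label{eq:projection}
\mu\{\tilde P:|\tilde P(u)-P(u)|\le\delta\}\le\delta^{-\ve}\int\min\bigg(1,\frac\delta{\|\tilde P-P\|}\bigg)^\kappa d\mu(\tilde P).
\end{equation}
\end{prop}

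The proof tracks the $\mu$-measure of boxes in which each derivative at $u$ is prescribed to its own precision. A sequence of counterexamples would produce a limiting profile of these measures. We first analyse such profiles.

\subsection{A lemma on submodular functions}
Let $e_0,\dots,e_k$ be the standard basis of $\R^{k+1}$, and let $\one=(1,\dots,1)$. The symbols $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum.

\begin{lem}\label{l:profile}
Suppose that $g:\R^{k+1}\to\R$ has the following properties.
\begin{enumerate}[\upshape(G1)]
\item $g(0)=0$, and $g(t)=g(t\vee0)$ for all $t$.
\item $0\le g(t+\eta e_j)-g(t)\le\eta$ for all $t$, $j$ and $\eta>0$.
\item $g(t\vee t')+g(t\wedge t')\le g(t)+g(t')$ for all $t,t'$.
\item Let $1\le j\le k$ and $\eta>0$. If $a:=t_{j-1}-t_j>0$, and $t_{i-1}-t_i<a-\eta$ for all $i\ne j$, then
\[g(t+\eta e_{j-1})\ge\min_{0\le\sigma\le\eta}\big\{g\big(t+\sigma(e_{j-1}+e_j)\big)+\eta-\sigma\big\}.\]
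\end{enumerate}
Then $g(e_0)=g(\sigma\one)+1-\sigma$ for some $\sigma\in[0,1]$.
\end{lem}
\begin{proof}
Let $v=(0,1,\dots,k)$, and let $\Pi$ be the plane spanned by $\one$ and $v$.

\smallskip
\noindent\textbf{Step 1:} \emph{$g$ is asymptotically additive near almost every point of $\Pi$.} For $\xi\in\Pi$, $\rho>0$ and $0\le i<k$, let $\omega_i(\xi,\rho)$ be the supremum of
\begin{equation}\label{eq:mixed}
\big(g(x+\alpha e_i)-g(x)\big)-\big(g(x+\alpha e_i+\alpha'e_j)-g(x+\alpha'e_j)\big)
\end{equation}
over all $j>i$, $\alpha,\alpha'\ge0$ and $x$ such that the four points lie in $\xi+[-\rho,\rho]^{k+1}$. By (G3), an increment of $g$ in one coordinate is a nonincreasing function of the other coordinates. In particular \eqref{eq:mixed} is nonnegative.

Put $v^i=v-i\one\in\Pi$ and $\partial_i(x)=g(x+\rho e_i)-g(x-\rho e_i)$. The $i$th coordinate of $v^i$ is $0$, its later coordinates are at least $1$, and all its coordinates have modulus at most $k$. We claim that
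\begin{equation}\label{eq:omega}
\omega_i(\xi,\rho)\le\partial_i(\xi-\rho v^i)-\partial_i(\xi+\rho v^i)+2\sum_{l<i}\omega_l(\xi,k\rho).
\end{equation}
Indeed, \eqref{eq:mixed} does not decrease if the interval $[x_i,x_i+\alpha]$ is enlarged to $[\xi_i-\rho,\xi_i+\rho]$. Nor does it decrease if the coordinates of index greater than $i$ are lowered to those of $\xi-\rho v^i$ in the first bracket, and raised to those of $\xi+\rho v^i$ in the second. Finally, move the coordinates of index $l<i$, one at a time, to those of $\xi\mp\rho v^i$. Each move changes a bracket by at most $\omega_l(\xi,k\rho)$. This proves \eqref{eq:omega}.

Integrate \eqref{eq:omega} over a disc $S\subset\Pi$. We have $0\le\partial_i\le2\rho$, and the discs $S\pm\rho v^i$ differ by a set of area $O(\rho)$. So the first two terms together contribute $O(\rho^2)$. By induction on $i$,
\[\int_S\omega_i(\xi,\rho)\,d\xi\ll\rho^2.\]
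Therefore $\sum_{m\ge1}2^m\omega_i(\xi,2^{-m})<\infty$ for almost every $\xi\in\Pi$. As $\omega_i$ is monotonic in $\rho$, almost every $\xi\in\Pi$ satisfies
\begin{equation}\label{eq:additive}
\omega_i(\xi,\rho)=o(\rho)\quad\text{as $\rho\to0$, for all $i$}.
\end{equation}

\smallskip
\noindent\textbf{Step 2:} \emph{Blowing up.} Put $F(\tau)=g(\tau e_0)$ and $H(\tau,a)=g(\tau\one-av)$. Let $\xi=\tau\one-av$ with $a>0$. Assume that \eqref{eq:additive} holds, that $F'(\tau)$ exists and is less than $1$, and that $\frac{\partial H}{\partial a}(\tau,a)$ exists. We show that $\frac{\partial H}{\partial a}(\tau,a)=0$.

Along some sequence $\rho\to0$, the functions $x\mapsto(g(\xi+\rho x)-g(\xi))/\rho$ converge locally uniformly. By \eqref{eq:additive}, the limit has the form
\[g_0(x_0)+\cdots+g_k(x_k),\]
where each $g_j$ is nondecreasing and $1$-Lipschitz, with $g_j(0)=0$. By (G1) and (G3), the increments of $g$ in the coordinate $t_0$ are at most those of $F$. Hence $g_0'\le F'(\tau)<1$ almost everywhere.

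All the differences $\xi_{i-1}-\xi_i$ equal $a>0$. So the limit satisfies the inequality in (G4) at every $x$ such that $x_{i-1}-x_i<x_{j-1}-x_j-\eta$ for $i\ne j$. Whatever the values of $x_{j-1}$ and $x_j$, the other coordinates can be chosen so that this holds for all $\eta\le1$. Letting $\eta\to0$ gives
\[g_{j-1}'(x_{j-1})\ge\min\{1,\ g_{j-1}'(x_{j-1})+g_j'(x_j)\}\]
whenever both derivatives exist. Thus, if $g_{j-1}'<1$ at some point, then $g_j\equiv0$. By induction, $g_1\equiv\cdots\equiv g_k\equiv0$. It follows that $\frac{\partial H}{\partial a}(\tau,a)=\sum_jg_j(-j)=0$.

\smallskip
\noindent\textbf{Step 3:} \emph{Conclusion.} By Steps 1 and 2 and Fubini's theorem, the Lipschitz function $H(\tau,\cdot)$ is constant on $[0,\infty)$ for almost every $\tau\in(0,1)$ with $F'(\tau)<1$. For such $\tau$, (G1) gives
\[F(\tau)=H(\tau,1)=H(\tau,0)=g(\tau\one).\]
Let $\sigma$ be the largest $\tau\in[0,1]$ with $F(\tau)=g(\tau\one)$; the value $\tau=0$ qualifies. Then $F'=1$ almost everywhere on $(\sigma,1)$. So $F(1)=g(\sigma\one)+1-\sigma$.
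\end{proof}

\subsection{Proof of Proposition \ref{p:projection}}
Suppose that the proposition fails for some $k$ and $\ve$. Then there are a sequence $\delta\to0$ and measures $\mu=\mu_\delta$ for which \eqref{eq:projection} fails with probability $\delta^{o(1)}$. Call a sequence of events \emph{negligible} if its probability is $O(\delta^c)$ for some $c>0$. For $t\in\R^{k+1}$, define the random variables
\[m_t(P,u)=\mu\big\{\tilde P:|(\tilde P-P)^{(j)}(u)|\le\delta^{t_j}\text{ for }0\le j\le k\big\},\qquad g_\delta(t)=\frac{\log m_t}{\kappa\log\delta}.\]
The function $g_\delta$ is nonnegative and nondecreasing. If $t_j<0$, then the $j$th condition is void for small $\delta$. We now verify approximate forms of (G2)--(G4). The parameters $t,t',\eta$ and a tolerance $\zeta>0$ are fixed while $\delta\to0$.

\smallskip
\noindent\textbf{Property (G2).} Fix $u$. Partition $\mathcal P_k$ according to the dyadic squares, of sides in $(\delta^{t_j}/4,\delta^{t_j}/2]$, that contain the numbers $P^{(j)}(u)$, $0\le j\le k$. Let $\bar m_t$ be the measure of the cell containing $P$. Then $\bar m_t\le m_t$.

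Let $t\le t'$ coordinatewise. A box of the kind defining $m_t$ meets $\ll\delta^{-\kappa\sum_j(t_j'-t_j)}$ cells of the partition for $t'$. Exchanging the order of integration gives
\[\int\frac{m_t}{\bar m_{t'}}\,d\mu\ll\delta^{-\kappa\sum_j(t'_j-t_j)}.\]
We apply Markov's inequality to this estimate and to its special case $t'=t$. Outside a negligible event,
\begin{equation}\label{eq:G2}
g_\delta(t')\le g_\delta(t)+\sum_j(t_j'-t_j)+\zeta\qquad\text{and}\qquad m_t\le\delta^{-\zeta}\bar m_t.
\end{equation}

\smallskip
\noindent\textbf{Property (G3).} The partitions for $t$ and $t'$ both refine the one for $t\wedge t'$, and their join is the one for $t\vee t'$. Letting $C,C',C''$ run over the cells of positive measure for $t,t',t\wedge t'$, we get
\[\int\frac{\bar m_t\,\bar m_{t'}}{\bar m_{t\vee t'}\,\bar m_{t\wedge t'}}\,d\mu\le\sum_{C''}\ \sum_{C,C'\subset C''}\frac{\mu(C)\mu(C')}{\mu(C'')}=1.\]
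By Markov's inequality and \eqref{eq:G2}, outside a negligible event,
\begin{equation}\label{eq:G3}
g_\delta(t\vee t')+g_\delta(t\wedge t')\le g_\delta(t)+g_\delta(t')+3\zeta.
\end{equation}

\smallskip
\noindent\textbf{Property (G4).} Let $t,j,\eta,a$ be as in (G4), and write $t^\sigma=t+\sigma(e_{j-1}+e_j)$. Divide $Q$ into equal squares of side $\asymp\delta^a$. Fix one such square $I$ and a polynomial $P$.

For $G=\tilde P-P$, let $I_G$ be the set of $u\in I$ at which $\tilde P$ is counted in $m_{t+\eta e_{j-1}}(P,u)$. Suppose that $I_G$ contains a point $u_0$. Let $\sigma\in[0,\eta]$ be maximal subject to $|G^{(j)}(u_0)|\le\delta^{t_j+\sigma}$. Then $|G^{(i)}(u_0)|\le\delta^{t_i^\sigma}$ for all $i$. Since $t_{i-1}^\sigma-t_i^\sigma\le a$ for all $i$, Taylor's formula gives
\begin{equation}\label{eq:stable}
|G^{(i)}(u)|\ll\delta^{t_i^\sigma}\qquad(u\in I,\ 0\le i\le k).
\end{equation}
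For $i>j$ we have $t_i+(i-j+1)a\ge t_{j-1}+\eta$. So Taylor's formula also gives
\[G^{(j-1)}(u)=G^{(j)}(u_0)(u-u_0)+O(\delta^{t_{j-1}+\eta})\qquad(u\in I).\]
If $\sigma<\eta$, it follows that $|u-u_0|\ll\delta^{a+\eta-\sigma}$ for $u\in I_G$. Hence
\[\lm^\kappa(I_G)\ll\delta^{\kappa(\eta-\sigma)}\lm^\kappa(I),\]
and this bound is trivial if $\sigma=\eta$.

Round $\sigma$ down to a multiple of $\zeta$ and integrate over $\tilde P$. Using \eqref{eq:stable}, we obtain for small $\delta$
\[\frac1{\lm^\kappa(I)}\int_Im_{t+\eta e_{j-1}}(P,u)\,du\ll\inf_{u'\in I}\sum_{\sigma\in\zeta\Z\cap[0,\eta]}\delta^{\kappa(\eta-\sigma-\zeta)}m_{t^\sigma-\zeta\one}(P,u').\]
Apply Markov's inequality on each $I$. Outside a negligible event,
\begin{equation}\label{eq:G4}
g_\delta(t+\eta e_{j-1})\ge\min_{\sigma\in\zeta\Z\cap[0,\eta]}\big\{g_\delta(t^\sigma-\zeta\one)+\eta-\sigma\big\}-2\zeta.
\end{equation}

\smallskip
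\noindent\textbf{Passing to the limit.} There are countably many conditions \eqref{eq:G2}, \eqref{eq:G3} and \eqref{eq:G4} with rational parameters. Any finite number of them hold outside a negligible event, whereas \eqref{eq:projection} fails with probability $\delta^{o(1)}$. So we can choose, for each $\delta$, a pair $(P,u)$ violating \eqref{eq:projection}, in such a way that each of these conditions holds for all small $\delta$.

By \eqref{eq:G2}, the numbers $g_\delta(t)$ are then bounded for each rational $t$. Along a subsequence they converge for all rational $t$. The limit extends continuously to a function $g$ that satisfies (G1)--(G4).

For small $\delta$, the left side of \eqref{eq:projection} equals $m_{(1,-1,\dots,-1)}$. Let $\sigma\in[0,1]$ be rational. Every $\tilde P$ counted in $m_{\sigma\one}$ satisfies $\|\tilde P-P\|\ll\delta^\sigma$. So the right side of \eqref{eq:projection} is $\gg\delta^{-\ve+\kappa(1-\sigma)}m_{\sigma\one}$. Since \eqref{eq:projection} fails,
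\[g(e_0)\le g(\sigma\one)+1-\sigma-\ve/\kappa.\]
By continuity this holds for all $\sigma\in[0,1]$, which contradicts Lemma \ref{l:profile}.\qed

\subsection{Removing the diagonal term}
In \eqref{eq:projection}, the polynomial $P$ counts as its own neighbour, so that inequality can never show that $P(u)$ is isolated. We remove this term by Sprind\v zuk's method of essential and inessential domains \cite{Spr69}. For a finite family $(P_w)_{w\in\cw}$ in the unit ball of $\mathcal P_k$, put
\begin{align*}
Z_\delta(w,u)&=\#\{w'\ne w:|P_{w'}(u)-P_w(u)|\le\delta\},\\
Y_\delta(w)&=\sum_{w'\ne w}\min\bigg(1,\frac\delta{\|P_{w'}-P_w\|}\bigg)^\kappa.
\end{align*}

\begin{prop}\label{p:isolation}
For all $k$ and $\ve>0$ there are $c,\delta_0>0$ such that, for $0<\delta<\delta_0$ and every such family, a uniformly chosen $(w,u)\in\cw\times Q$ satisfies $Z_\delta(w,u)\le\delta^{-\ve}Y_\delta(w)$ with probability at least $1-\delta^c$.
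\end{prop}
\begin{proof}
We may assume that $\ve<1$. By Proposition \ref{p:projection}, we have $1+Z_\delta\le\delta^{-\ve/4}(1+Y_\delta)$ outside an event of probability $\delta^{c_1}$, for some $c_1>0$. This settles those $w$ with $Y_\delta(w)\ge\delta^{\ve/2}$.

Let $\cw'$ be the set of the remaining indices, and put $\delta_1=\delta^{1-\ve/4}$. For $w\in\cw'$ we have $Y_{\delta_1}(w)\le1$, and $\|P_{w'}-P_w\|\ge\delta_1$ for all $w'\ne w$. Let
\[X_w=\{u\in Q:Z_{\delta_1}(w,u)>2\delta^{-\ve/(8k)}\}.\]
Proposition \ref{p:projection} at the scale $\delta_1$ gives $\sum_{w\in\cw'}\lm^\kappa(X_w)\le\delta^{c_2}\#\cw$ for some $c_2>0$.

Fix $w\in\cw'$. For each $w'\ne w$, put $G=P_{w'}-P_w$ and consider the maximal dyadic squares $I\subset Q$ with $\sup_I|G|\le\delta_1$. They are disjoint and cover $\{u\in Q:|G(u)|\le\delta\}$. Each of them has $\sup_I|G|\gg\delta_1$. For $I=Q$ this follows from $\|G\|\ge\delta_1$. Otherwise it follows from maximality, since the suprema of $|G|$ over $I$ and over its parent are comparable. The standard sublevel set estimate for polynomials now gives
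\[\lm^\kappa\{u\in I:|G(u)|\le\delta\}\ll(\delta/\delta_1)^{1/k}\lm^\kappa(I)=\delta^{\ve/(4k)}\lm^\kappa(I).\]

Call a pair $(w',I)$ \emph{inessential} if $X_w$ fills at least half of $I$, and \emph{essential} otherwise. Since the squares are dyadic, the union of the inessential ones has measure at most $2\lm^\kappa(X_w)$. For the others,
\[\sum_{(w',I)\text{ essential}}\lm^\kappa(I)\le2\int_{Q\setminus X_w}Z_{\delta_1}(w,u)\,du\le4\delta^{-\ve/(8k)}.\]
Hence
\[\lm^\kappa\{u\in Q:Z_\delta(w,u)>0\}\ll\lm^\kappa(X_w)+\delta^{\ve/(8k)}.\]
Summing over $w\in\cw'$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t:separation}}\label{s:separation}
In this section the eigenvalues are no longer ordered by modulus. Number the frame so that $\theta_1,\dots,\theta_p$ consist of the real vectors and one vector from each conjugate pair. Accordingly, let $\K_i$ be $\R$ or $\C$, and let $\kappa_i=\dim_\R\K_i$. Our parameters are $u_i=\lambda_i^{-1}\in\K_i$ for $1\le i\le p$. We have
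\[\Delta=\prod_{i=1}^p|u_i|^{-\kappa_i},\qquad\theta_i\pi(w)=F_{i,w}(u_i),\quad\text{where}\quad F_{i,w}(u)=\sum_{l=1}^n(\theta_iw_l)u^l.\]
Fix a finite set $\ce\subset\Z^d$ and rational numbers $\varrho\in(0,1/2)$ and $\ve\in(0,1)$. Put
\[\mathcal A_i=\{u\in\K_i:\varrho\le|u|\le1-\varrho\},\qquad C_0=d\log(1/\varrho)+d+3.\]
Write $b(w,w')$ for the length of the longest common prefix of $w$ and $w'$.

\subsection{One eigenvalue}
\begin{lem}\label{l:one}
There are $c>0$ and $n_0$ such that the following holds for all $n\ge n_0$, all $1\le i\le p$, all $r\ge e^{-C_0n}$ and all nonempty $\cw\subset\ce^n$. A uniformly chosen $(w,u)\in\cw\times\mathcal A_i$ satisfies
\[\#\{w'\in\cw\setminus\{w\}:|F_{i,w'}(u)-F_{i,w}(u)|\le r\}\le e^{\ve n}\sum_{w'\in\cw\setminus\{w\}}\big(r|u|^{-b(w,w')}\big)^{\kappa_i}\]
with probability at least $1-e^{-cn}$.
\end{lem}
\begin{proof}
For $w\ne w'$ and $b=b(w,w')$, we can write
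\[F_{i,w'}(u)-F_{i,w}(u)=u^{b+1}G(u).\]
The coefficients of $G$ lie in the finite set $\theta_i(\ce-\ce)$, and $G(0)\ne0$ by the hypothesis on the frame. The power series with these two properties form a compact family of holomorphic functions on the unit disc. None of them vanishes to infinite order at a point. Hence there is $k_0\ge1$ such that
\begin{equation}\label{eq:order}
\max_{j\le k_0}|G^{(j)}(u)|\gg1\qquad\text{for all such $G$ and all $|u|\le1-\varrho/2$}.
\end{equation}

Put $\eta=\ve/(8k_0)$ and $\ell=e^{-\eta n}$. If $r>\ell$, then each $w'$ contributes at least $1$ to the right side of the claimed inequality. So assume that $r\le\ell$. Fix $k\ge k_0$ with $\eta k>C_0$. Cover $\mathcal A_i$ by disjoint squares $u_0+\ell Q$ that meet it.

For one such square, let $P_w\in\mathcal P_k$ be the Taylor polynomial at $0$ of the function $y\mapsto F_{i,w}(u_0+\ell y)$. By Cauchy's estimates, $\|P_w\|\le C_1$ for a constant $C_1$. The remainder on $Q$ is $O(\ell^{k+1})$, which is less than $r/2$ for large $n$. Apply Leibniz's rule to $G=u^{-b-1}(F_{i,w'}-F_{i,w})$ and use \eqref{eq:order} at $u_0$. This gives
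\[\|P_{w'}-P_w\|\gg(\ell/n)^{k_0}|u_0|^b\asymp(\ell/n)^{k_0}|u|^b\qquad(u\in u_0+\ell Q).\]

Now apply Proposition \ref{p:isolation} to the family $(P_w/C_1)$, with $\delta=2r/C_1$ and with $\ve/(2C_0)$ in place of $\ve$. We obtain the claimed inequality with a factor
\[\ll e^{\ve n/2}(n/\ell)^{2k_0}=n^{2k_0}e^{3\ve n/4}\]
in place of $e^{\ve n}$. Since $\delta\ll e^{-\eta n}$, the exceptional probability is exponentially small, uniformly in $\cw$, $r$ and the square. Summing over the squares proves the lemma.
\end{proof}

\subsection{All eigenvalues}
Let $C_2\ge1$ be a bound for all $|F_{i,w}|$ on $\mathcal A_i$. Let $\mathcal R_n$ be the set of integer powers of $2$ in $[e^{-C_0n},4C_2]$. Choose $r_1,\dots,r_p\in\mathcal R_n$. In each $\K_i$, choose a square grid of mesh $4r_i$, translated by an element of $\{0,2r_i\}^{\kappa_i}$. Two points at distance at most $r_i$ share a cell in at least one of these grids, and every cell has diameter less than $6r_i$.

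Let $\cw\subset\ce^n$, $w\in\cw$ and $\mathbf u=(u_1,\dots,u_p)\in\prod_i\mathcal A_i$. For $0\le i\le p$ and $0\le b<n$, let $Z_i(b)$ be the number of $w'\in\cw\setminus\{w\}$ such that
\begin{equation}\label{eq:relation}
b(w,w')\ge b,\quad\text{and $F_{j,w}(u_j)$, $F_{j,w'}(u_j)$ share a cell for every $j\le i$}.
\end{equation}
Call the pair $(w,\mathbf u)$ \emph{regular} if, for all choices of radii and grids, all $1\le i\le p$ and all $0\le b<n$,
\begin{equation}\label{eq:regular}
Z_i(b)\le e^{\ve n}\sum_{b'=b}^{n-1}\big(6r_i|u_i|^{-b'}\big)^{\kappa_i}Z_{i-1}(b').
\end{equation}
For a regular pair, iterating \eqref{eq:regular} from $i=p$ down to $i=1$ gives
\begin{equation}\label{eq:iterate}
Z_p(0)\le6^dn^pe^{p\ve n}\prod_{i=1}^pr_i^{\kappa_i}\cdot\max_{0\le b<n}\Delta^bZ_0(b).
\end{equation}

Condition \eqref{eq:relation}, with $i-1$ in place of $i$, defines an equivalence relation on $\cw$ that does not depend on $u_i$. Freeze the other parameters, and apply Lemma \ref{l:one} with $r=6r_i$ to each equivalence class. This shows that any one inequality \eqref{eq:regular} fails with exponentially small probability. There are only $O(n^{p+1})$ such inequalities. So there is $c_*>0$, \emph{independent of $\cw$}, such that for large $n$ a uniformly chosen pair $(w,\mathbf u)$ is irregular with probability at most $e^{-4c_*n}$.

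\subsection{Completing the proof}
The set $\Sigma_A^n$ varies with the parameters, so we cannot simply take $\cw=\Sigma_A^n$. We compare it with a countable collection of fixed languages. For $N\ge1$ and $\mathcal B\subset\ce^N$, let $\cw_n(\mathcal B)$ be the set of words in $\ce^n$ all of whose subwords of length $N$ belong to $\mathcal B$. By Markov's inequality and the Borel--Cantelli lemma, almost every $\mathbf u\in\prod_i\mathcal A_i$ satisfies
\begin{equation}\label{eq:BC}
\#\{w\in\cw_n(\mathcal B):(w,\mathbf u)\text{ is irregular}\}\le e^{-2c_*n}\#\cw_n(\mathcal B)\quad\text{for all large $n$}.
\end{equation}
There are countably many choices of $(\ce,\varrho,\ve,N,\mathcal B)$. We discard all the corresponding null sets, as well as the parameters that give a repeated eigenvalue. We claim that every remaining matrix $A$ is separated.

Take $\ce=\Sigma_A^1$, choose $\varrho$ so that $\mathbf u\in\prod_i\mathcal A_i$, and let $\ve\in(0,1)$ be rational. These choices determine $c_*$. Put $\zeta=\min(c_*,\ve)$. By Lemma \ref{l:renyi}, we can now choose $N$ with $\#\Sigma_A^N\le(\Delta e^\zeta)^N$. The sets $\cw_n=\cw_n(\Sigma_A^N)$ satisfy
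\[\Sigma_A^n\subset\cw_n,\qquad\#\cw_n\ll(\Delta e^\zeta)^n,\qquad\Delta^bZ_0(b)\le\Delta^b\,\#\cw_{n-b}\ll e^{\ve n}\Delta^n.\]
Let $\cg_n$ be the set of $w\in\Sigma_A^n$ for which $(w,\mathbf u)$ is regular with respect to $\cw_n$. By \eqref{eq:BC},
\[\#(\Sigma_A^n\setminus\cg_n)\ll e^{-c_*n}\Delta^n.\]

Let $n$ be large and let $w,w'\in\cg_n$ be distinct. For each $i\le p$, let $r_i$ be the least element of $\mathcal R_n$ that is at least $|\theta_i(\pi(w)-\pi(w'))|$. For a suitable choice of grids we have $Z_p(0)\ge1$. So \eqref{eq:iterate} yields
\[\prod_{i=1}^pr_i^{\kappa_i}\ge e^{-(d+2)\ve n}\Delta^{-n}.\]
No $r_i$ can be the smallest element of $\mathcal R_n$, since otherwise the product would be $\ll e^{-C_0n}\le e^{-(d+3)n}\Delta^{-n}$. Hence $r_i\le2|\theta_i(\pi(w)-\pi(w'))|$ for every $i$, and
\[\prod_{i=1}^d\big|\theta_i(\pi(w)-\pi(w'))\big|\ge2^{-d}e^{-(d+2)\ve n}\Delta^{-n}.\]
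For the finitely many remaining $n$ we take $\cg_n=\emptyset$. Since $\ve$ is arbitrarily small, $A$ is separated.

Finally, the expanding matrices with distinct eigenvalues form an open set of full measure among all expanding matrices. On this set, the eigenvalues and eigendirections are local analytic coordinates. Almost every choice of eigendirections satisfies the hypothesis on the frame. The set of separated matrices is Borel, because $\{A:w\in\Sigma_A^n\}$ is semialgebraic for each word $w$. By Fubini's theorem, almost every expanding matrix is separated. This completes the proof of Theorem \ref{t:separation}, and with it the proofs of Theorems \ref{t:main} and \ref{t:dimension}.\qed

\end{document}
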